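\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Compositions and the Cohomology of Multisymmetric Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the symmetric group $\Sym_n$ act on $(\RR^m)^n$ by permuting $n$ points,
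and let $Y$ be a semi-algebraic set described by invariant polynomials of
degree at most $d$. For all fixed $m$ and $d$ we compute every rational
cohomology group of $Y$, as an $\Sym_n$-module, in polynomial time. This
solves the algorithmic problem of Basu and Riener for points in any
dimension and for complex affine varieties, where the Weyl chamber methods
of earlier work are not available. The proof expresses the cohomology in
terms of simplicial complexes of bounded dimension, indexed by compositions,
and Specht modules of border shapes. We also disprove the stability
conjecture of Basu and Riener.
\end{abstract}

\maketitle

\section{Introduction}

Timofte~\cite{Timofte} showed that a symmetric polynomial of degree $d$ is
non-negative on $\RR^n$ once it is non-negative at the points with at most
$\max(\lfloor d/2\rfloor,2)$ distinct coordinates. For fixed degree this
yields a test that runs in polynomial time. G\"orlach, Riener and
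Wei\ss er~\cite{GRW} extended the principle to \emph{multisymmetric}
polynomials, that is, polynomials in $n$ points of $\RR^m$ that are
invariant under permuting the points.

Basu and Riener~\cite{BR_isotypic} studied the cohomology of the sets that
such polynomials define. The Betti numbers can be exponential in $n$, as
the set $\{0,1\}^n$ shows. Nevertheless, they proved that for fixed $m$ and
$d$ only polynomially many Specht modules occur, each with polynomially
bounded multiplicity, and that the same is true for symmetric complex
varieties. These bounds led them to conjecture that the multiplicities and
the Betti numbers can be computed in polynomial time.

The conjecture is written out in~\cite{BR_isotypic} for $m=1$, and the
subsequent algorithms concern this case. Basu and Riener computed the Euler
characteristic~\cite{BR_Euler}, the Betti numbers of the orbit
space~\cite{BR_equivariant}, and the first $\ell$ Betti numbers for fixed
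$\ell$~\cite{BR_Vandermonde}. Basu and Rosenblum~\cite{Basu_Rosenblum}
obtained the multiplicities in the same range, and Riener, Schabert and
Vu~\cite{RSV} treated connectivity. Apart from the Euler characteristic,
these results rest on a theorem of Arnold, Givental and Kostov,
see~\cite{Kostov}: a non-empty level set of the first $d$ power sums meets
the Weyl chamber in a contractible set. For $m\geq2$ there is no chamber,
and level sets need not have contractible orbit spaces. For instance, the
triples in the plane with $\sum x_i=0$ and $\sum x_ix_i^{T}=I$ are the
centered equilateral triangles of one size, and their orbit space is a
circle. For $m\geq 2$ we know of no earlier polynomial time algorithm even
for the number of connected components.

In this paper we solve the problem for every $m$. For fixed $m$ and $d$ we
compute all multiplicities and all Betti numbers in polynomial time, with no
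assumption that the set is closed, bounded or smooth; see
Theorem~\ref{theorem_multisymmetric}. The case $m=2$ contains the
symmetric complex affine varieties. These results follow from
Theorem~\ref{theorem_algorithm}, which concerns the $n$-tuples of points
in a fixed compact set $X$ whose sum lies in a given set~$A$.

Our construction resembles the work of Ehrenborg and Hedmark~\cite{EH} on filters
in the partition lattice. They use a map with contractible fibers to pass to
a complex of ordered set partitions, in which the presence of a face depends
only on its type, a composition. They then compute its homology from small
complexes indexed by compositions, on which the group acts trivially,
tensored with Specht modules of border shapes. We construct a model of this
kind for multisymmetric sets in Theorem~\ref{theorem_main}. The difficulty
is that points of $\RR^m$ do not determine an ordered set partition. We
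obtain one by applying a variable linear form to the points, and resolving
the level sets of this form on $X$ by a finite ordered list of sets whose
fibers are intervals. The list does not depend on $n$.

The passage to linear forms in Lemma~\ref{lemma_duality} is a version of
the inversion formula for the Fourier--Sato
transform~\cite[Section~3.7]{KS}. That such transforms turn sums of points
into sums of real numbers is familiar from the work of
Tamarkin~\cite{Tamarkin}. A similar duality underlies Agrachev's study of
quadrics~\cite{Agrachev} and the algorithm of Basu, Pasechnik and
Roy~\cite{BPaR}.

Section~\ref{section_stability} concerns the other problem raised
in~\cite{BR_isotypic}, whether the multiplicities are eventually polynomial
in $n$. An elementary construction shows that they are not. The last section
lists some questions that remain.

\section{Ordered set partitions and border shapes}
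\label{section_partitions}

Fix non-negative integers $a$ and $b$ and let $r=a+b$. Let $\Comp(n,r)$ be
the set of lists $\vec c=(c_1,\ldots,c_r)$ of non-negative integers with sum
$n$. We call them compositions; there are at most $(n+1)^r$ of them. An
\emph{ordered set partition} $\sigma=(C_1,\ldots,C_r)$ is a list of disjoint,
possibly empty, blocks with union $[n]$. Its \emph{type} is
$\type(\sigma)=(|C_1|,\ldots,|C_r|)$.

Let $V$ be a cochain complex over $\QQ$ with a homogeneous basis
$v_1,\ldots,v_r$, where the first $a$ elements have even degree and the
remaining $b$ have odd degree. Write the differential as
$\delta v_e=\sum_{e'}\delta_{e'e}v_{e'}$. The complex $V^{\otimes n}$ has a
basis indexed by ordered set partitions: $v_\sigma$ has the factor $v_e$ in
the positions belonging to $C_e$. We write
$\delta v_\sigma=\sum_{\sigma'}\delta_{\sigma'\sigma}v_{\sigma'}$. If
$\delta_{\sigma'\sigma}\neq0$, then $\sigma'$ arises from $\sigma$ by moving
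one element from a block $C_e$ to a block $C_{e'}$ with $\delta_{e'e}\neq0$.

The group $\Sym_n$ acts on the complex $V^{\otimes n}$ with the usual rule
that exchanging two odd factors produces a sign. Let $M^{\vec c}$ be the
span of the $v_\sigma$ with $\type(\sigma)=\vec c$. This module is induced
from the character $\chi_{\vec c}$ of the Young subgroup
$\Sym_{\vec c}=\Sym_{c_1}\times\cdots\times\Sym_{c_r}$ that is trivial on
the first $a$ factors and the sign on the others. In other words, it is the
Specht module of the border shape made of $a$ rows and $b$ columns, none of
which overlap.

Let $K_{\lambda,\vec c}$ be the multiplicity of the irreducible module
$S^\lambda$ in $M^{\vec c}$. Let $\mathcal H$ be the set of partitions
$\lambda$ of $n$ with $\lambda_{a+1}\leq b$. For $\lambda\in\mathcal H$ let
$\vec c(\lambda)\in\Comp(n,r)$ consist of $\lambda_1,\ldots,\lambda_a$,
followed by the column lengths of $(\lambda_{a+1},\lambda_{a+2},\ldots)$,
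padded with zeros. The map $\lambda\mapsto\vec c(\lambda)$ is injective. The
next lemma belongs to the theory of Berele and Regev~\cite{Berele_Regev}.

\begin{lemma}
\label{lemma_hook}
If $K_{\lambda,\vec c}\neq0$, then $\lambda\in\mathcal H$ and
$\vec c\leq\vec c(\lambda)$ in the lexicographic order. Furthermore,
$K_{\lambda,\vec c(\lambda)}=1$. For fixed $r$ the numbers
$K_{\lambda,\vec c}$ can be computed in time polynomial in $n$.
\end{lemma}
\begin{proof}
By the Pieri rules, $K_{\lambda,\vec c}$ counts the ways to build $\lambda$
by adding horizontal strips of sizes $c_1,\ldots,c_a$ and then vertical
strips of sizes $c_{a+1},\ldots,c_r$. The horizontal strips lie in the first
$a$ rows, and each vertical strip adds at most one box to row $a+1$. Hence
$\lambda\in\mathcal H$.

Suppose that $e\leq a$ and that the first $e-1$ strips fill the first $e-1$
rows of $\lambda$. Then the $e$th strip lies in row $e$, so
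$c_e\leq\lambda_e$, with equality exactly when it fills this row. Once the
first $a$ rows are filled, the same argument applies to the columns of the
remaining shape. This proves the inequality and the equality.

Finally, every intermediate shape $\mu$ satisfies $\mu_{a+1}\leq b$, and
there are at most $(n+1)^r$ such shapes with at most $n$ boxes. Thus the
count can be carried out one strip at a time.
\end{proof}

For a module $U$ let $U[\vec c\,]$ be its quotient by the relations
$\alpha u=\chi_{\vec c}(\alpha)u$ for $\alpha\in\Sym_{\vec c}$. This functor
is exact, and $\dim S^\lambda[\vec c\,]=K_{\lambda,\vec c}$ by Frobenius
reciprocity.

\begin{lemma}
\label{lemma_small}
The complex $V^{\otimes n}[\vec c\,]$ has a basis consisting of the classes
of at most $(n+1)^{r^2}$ elements $v_\sigma$. For fixed $V$, this basis and
the matrix of the differential can be computed in time polynomial in $n$.
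\end{lemma}
\begin{proof}
Let $I_1,\ldots,I_r$ be the consecutive intervals of $[n]$ of lengths
$c_1,\ldots,c_r$. The orbit of $\sigma$ under $\Sym_{\vec c}$ is determined
by the $r^2$ numbers $|C_e\cap I_j|$, and the stabilizer is generated by the
transpositions inside the sets $C_e\cap I_j$. Hence the orbit contributes
zero if $|C_e\cap I_j|\geq2$ for some $e$ and $j$ of which exactly one
exceeds $a$. Otherwise it contributes one basis element. To express
$v_\sigma$ in this basis, sort its factors within each interval and keep
track of the sign. Since $\delta v_\sigma$ has at most $rn$ terms, the
result follows.
\end{proof}

\section{Topological and algorithmic tools}

All cohomology has rational coefficients. Our spaces are semi-algebraic, so
sheaf cohomology and singular cohomology agree. For a locally closed subset
$F$ of a space, $\QQ_F$ is the constant sheaf on $F$ extended by zero. For
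closed sets $F'\subseteq F$ there is a restriction map $\QQ_F\to\QQ_{F'}$.
Complexes of sheaves are bounded below, and $H^*(Z,Z';\mathcal W)$ denotes
hypercohomology relative to a closed subset $Z'$.

A map $f:E\to Z$ is \emph{proper} if it is closed and has compact fibers. We
use the base change formula, valid for proper maps of metrizable spaces,
\begin{equation}
\label{equation_stalk}
H^*\bigl((Rf_*\mathcal K)_z\bigr)\cong H^*(f^{-1}(z);\mathcal K);
\end{equation}
see~\cite[Section~IV.4]{Bredon}. The following consequence takes the place
of Quillen's fiber lemma.

\begin{lemma}
\label{lemma_fiber}
Let $f:E\to Z$ be proper, and let $f^{-1}\mathcal W\to\mathcal K$ be a chain
map such that $H^*(\mathcal W_z)\to H^*(f^{-1}(z);\mathcal K)$ is an
isomorphism for every $z\in Z$. Then for every closed $Z'\subseteq Z$ the
induced map $H^*(Z,Z';\mathcal W)\to H^*(E,f^{-1}(Z');\mathcal K)$ is an
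isomorphism.
\end{lemma}
\begin{proof}
By~\eqref{equation_stalk} the map $\mathcal W\to Rf_*\mathcal K$ is a
quasi-isomorphism, and so is the corresponding map over $Z'$. Now apply the
five lemma.
\end{proof}

We denote the order complex of a poset $P$ by $\triangle(P)$.

\begin{lemma}
\label{lemma_core}
Let $P$ be a set of open simplices of a finite simplicial complex, ordered
by the face relation, and let $R$ be their union. View $\triangle(P)$ as a
subcomplex of the barycentric subdivision. Then $R$ deformation retracts
onto $\triangle(P)$ by a homotopy that maps each open simplex in $P$ into
itself.
\end{lemma}
\begin{proof}
A point of an open simplex $\tau\in P$ is a positive convex combination of
the barycenters of a chain with top element $\tau$. Shrink the coefficients
of the simplices outside $P$ linearly to zero, and renormalize. The
coefficient of $\tau$ stays positive.
\end{proof}

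We need two algorithms that run in polynomial time when the number of
variables is fixed; see~\cite{Schwartz_Sharir} and~\cite[Theorem~5.43 and
Chapter~11]{BPR}. Formulas have integer coefficients, and time means the
number of bit operations.

\begin{theorem}[Collins, Schwartz--Sharir]
\label{theorem_triangulation}
For fixed $k$, the following can be done in time polynomial in the length of
the input and the degrees of its polynomials.
\begin{itemize}
\item[(i)] Eliminate the quantifiers from a prenex formula in $k$ variables.
\item[(ii)] Given a closed box in $\RR^k$ and subsets described by
quantifier-free formulas, find the simplicial complex of a semi-algebraic
triangulation of the box in which each subset is a union of open simplices,
and list these simplices for each subset.
\end{itemize}
\end{theorem}

\section{The complex of compositions}
\label{section_main}

Fix a non-empty compact semi-algebraic set $X\subseteq\RR^N$, where
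$N\geq1$, defined over $\QQ$. For a semi-algebraic set $A\subseteq\RR^N$ let
$$
Y=Y_n(X,A)=\{(x_1,\ldots,x_n)\in X^n \: : \: x_1+\cdots+x_n\in A\}.
$$
Let $\Xi=[-1,1]^N$. Choose an integer $\kappa$ with $|\pair{\xi}{x}|<\kappa$
for all $\xi\in\Xi$ and $x\in X$, and set $J=[-\kappa,\kappa]$. Define
$$
\Phi:\Xi\times X\longrightarrow\Xi\times J,\qquad
\Phi(\xi,x)=(\xi,\pair{\xi}{x}).
$$

\begin{definition}
\label{definition_model}
A \emph{convex model} of $X$ is a complex $V$ with basis $v_1,\ldots,v_r$ as
in Section~\ref{section_partitions}, together with compact semi-algebraic
sets $F_1,\ldots,F_r\subseteq\Xi\times J$, such that the following hold.
\begin{itemize}
\item[(i)] For all $e$ and $\xi$, the set $\{t:(\xi,t)\in F_e\}$ is convex,
possibly empty.
\item[(ii)] If $\delta_{e'e}\neq0$, then $F_{e'}\subseteq F_e$.
\item[(iii)] The complex of sheaves $\mathcal V=\bigoplus_e\QQ_{F_e}v_e$,
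whose differential has as entries $\delta_{e'e}$ times the restriction map,
is isomorphic to $R\Phi_*\QQ$ in the derived category.
\end{itemize}
\end{definition}

For example, if $X$ is convex we may take $r=1$ and let $F_1$ be the image
of $\Phi$. The general case is proved in Section~\ref{section_model}.

\begin{proposition}
\label{proposition_model}
The set $X$ has a convex model whose sets $F_e$ are defined over $\QQ$.
\end{proposition}

Fix such a model. Intersecting $A$ with the box $[-n\kappa,n\kappa]^N$ does
not change $Y$, so we assume that $A$ lies in this box. Put $R=\Xi\times A$
and
$$
Z=\{(\xi,y,t_1,\ldots,t_n)\in R\times J^n \: : \:
t_1+\cdots+t_n\leq\pair{\xi}{y}\}.
$$
The projection $\rho:Z\to R$ is proper. For any space with a coordinate
$\xi$, the symbol $\partial$ denotes the part where $\xi$ is on the boundary
of $\Xi$. Thus $\partial R=\partial\Xi\times A$.

For an ordered set partition $\sigma$, let $Z_\sigma$ be the closed subset
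of $Z$ where $(\xi,t_i)\in F_e$ for all $e$ and all $i\in C_e$. For
$\vec c\in\Comp(n,r)$, let $B_{\vec c}$ be the set of $(\xi,y)\in R$ for
which there are $u_1,\ldots,u_r\in J$ with
\begin{equation}
\label{equation_B}
(\xi,u_e)\in F_e \text{ whenever } c_e>0,
\qquad\text{and}\qquad
c_1u_1+\cdots+c_ru_r\leq\pair{\xi}{y}.
\end{equation}

\begin{lemma}
\label{lemma_type}
The map $\rho$ sends $Z_\sigma$ onto $B_{\type(\sigma)}$ with compact convex
fibers. The sets $B_{\vec c}$ are closed in $R$. If
$\delta_{\sigma'\sigma}\neq0$, then $Z_{\sigma'}\subseteq Z_\sigma$ and
$B_{\type(\sigma')}\subseteq B_{\type(\sigma)}$.
\end{lemma}
\begin{proof}
By condition~(i), a fiber is a product of compact intervals intersected with
a closed half-space. Given a point of $Z_\sigma$, let $u_e$ be the average
of the $t_i$ with $i\in C_e$, for each non-empty block. These numbers
satisfy~\eqref{equation_B}. Conversely, given the $u_e$, set $t_i=u_e$ for
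$i\in C_e$. The sets $B_{\vec c}$ are closed since $\rho$ is proper, and the
inclusions follow from condition~(ii).
\end{proof}

Triangulate the box $\Xi\times[-n\kappa,n\kappa]^N$ so that $R$,
$\partial R$ and all the $B_{\vec c}$ are unions of open simplices. Let
$\Delta$, $\partial\Delta$ and $\Delta_{\vec c}$ be the order complexes of
the posets of open simplices contained in $R$, $\partial R$ and
$B_{\vec c}$, respectively. They have dimension at most $2N$. Since
$\partial R$ and $B_{\vec c}$ are closed in $R$, we have
$\partial\Delta=\Delta\cap\partial R$ and
$\Delta_{\vec c}=\Delta\cap B_{\vec c}$.

\begin{definition}
Let $D$ be the quotient of the complex
$C^*(\Delta,\partial\Delta)\otimes V^{\otimes n}$ by the span of the
elements $\tau^*\otimes v_\sigma$ with $\tau\notin\Delta_{\type(\sigma)}$.
Here $\tau^*$ is the simplicial cochain dual to the face $\tau$.
\end{definition}

This span is a subcomplex by Lemma~\ref{lemma_type}. It is stable under
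$\Sym_n$, which acts trivially on $\Delta$. As a graded module,
\begin{equation}
\label{equation_D}
D=\bigoplus_{\vec c\,\in\Comp(n,r)}
C^*(\Delta_{\vec c},\Delta_{\vec c}\cap\partial\Delta)\otimes M^{\vec c}.
\end{equation}
This is the counterpart of the complex $D(\Delta)$ in~\cite{EH}, except that
our differential also connects different compositions.

\begin{theorem}
\label{theorem_main}
For every $i$ there is an isomorphism of $\Sym_n$-modules
$$
H^i(Y_n(X,A))\cong H^{i+N}(D).
$$
\end{theorem}

The proof is given in Section~\ref{section_proof}, after we have constructed
the model.

\section{The existence of a convex model}
\label{section_model}

We use the basic theorems on semi-algebraic sets: cylindrical decomposition,
triangulation, Hardt triviality, Sard's theorem and the existence of Whitney
stratifications; see~\cite[Section~2.3 and Chapter~9]{BCR}. They hold over
the real algebraic numbers, so all the sets chosen below can be taken to be
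defined over $\QQ$.

\begin{lemma}
\label{lemma_cells}
There is a partition of $\Xi\times J$ into finitely many semi-algebraic
sets, called cells, such that each cell $G$ has the following properties.
\begin{itemize}
\item[(a)] The set $\overline G-G$ is a union of cells of smaller dimension.
\item[(b)] The fibers of $\overline G$ over $\Xi$ are convex.
\item[(c)] Every set between $G$ and $\overline G$ is contractible.
\item[(d)] Each sheaf $R^i\Phi_*\QQ$ is constant of finite rank on $G$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a semi-algebraic Whitney stratification of $X$. Let $\Gamma_0$ be the
set of pairs $(\xi,\pair{\xi}{x})$, where $x\in X$ and $\xi\in\RR^N$ is
orthogonal to the tangent space at $x$ of the stratum containing $x$. This
semi-algebraic set is closed, by Whitney's condition~(a) and the compactness
of $X$. By Sard's theorem it has only finitely many points over each $\xi$.

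Consider the map $(\xi,x)\mapsto(\xi,\pair{\xi}{x})$ on all of
$\RR^N\times X$. It is proper, and over the complement of $\Gamma_0$ it is a
submersion on every stratum. By Thom's first isotopy
lemma~\cite[Part~I, Section~1.5]{GM}, it is locally trivial over this
complement.

Let $\Gamma$ be the union of $\Gamma_0\cap(\Xi\times J)$ and
$\Xi\times\{-\kappa,\kappa\}$. By Hardt's theorem, $\Gamma$ splits into
finitely many semi-algebraic pieces over each of which $\Phi$ is trivial.
Take a cylindrical decomposition adapted to these pieces, and triangulate
$\Xi$ compatibly with its base. From now on we identify $\Xi$ with the
resulting simplicial complex. Over each open simplex $\tau$, the set
$\Gamma$ is the union of the graphs of continuous semi-algebraic functions
$$
-\kappa=f_0<f_1<\cdots<f_k=\kappa,
$$
and each graph lies in one piece. Our cells are these graphs and the open
bands between consecutive graphs.

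Each $f_j$ extends continuously to $\overline\tau$. Indeed, let
$\xi\in\overline\tau$. The intersection of $\tau$ with a ball around $\xi$
is convex. Hence the set of limit values of $f_j$ at $\xi$ is a nested
intersection of non-empty compact intervals, and so it is an interval. It is
finite because $\Gamma$ is closed and has finite fibers. Thus it is a point.

Let $G$ be a cell over $\tau$ with lower and upper functions $f$ and $g$,
where $f=g$ if $G$ is a graph. Put
$$
F=\{(\xi,t) \: : \: \xi\in\overline\tau,\ f(\xi)\leq t\leq g(\xi)\}.
$$
Let $\beta$ be the barycenter of $\tau$. For $(\xi,t)\in F$ and
$0\leq s\leq1$, set $\xi_s=(1-s)\xi+s\beta$. Let $t_s'$ be the point of
$[f(\xi_s),g(\xi_s)]$ nearest to $t$, and set
$$
t_s=(1-s)\,t'_s+s\,\frac{f(\xi_s)+g(\xi_s)}{2}.
$$
The homotopy $(\xi_s,t_s)$ starts at the identity of $F$, ends at a constant
map, and takes values in $G$ for $s>0$. Hence $F=\overline G$, and (b) and
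(c) follow.

On an open face of $\tau$, the extensions of $f$ and $g$ are continuous and
have their graphs in $\Gamma$. Since the face is connected, each of them is
one of the functions chosen over that face. This gives (a). Finally, $\Phi$
is locally trivial over each cell, and cells are contractible. Hence (d)
follows from base change.
\end{proof}

The remaining step is the standard resolution of a constructible complex by
closed cells; compare~\cite[Section~8.1]{KS}. We use Beilinson's
argument~\cite{Beilinson}.

\begin{proof}[Proof of Proposition~\ref{proposition_model}]
Let $G$ and $G'$ be cells. Then
$$
\Ext^*(\QQ_{\overline G},\QQ_{\overline{G'}})
\cong H^*(\overline{G'},\overline{G'}-\overline G).
$$
If $G'\subseteq\overline G$, then by~(c) this is one-dimensional, lies in
degree zero, and is spanned by the restriction map. Otherwise $G'$ is
disjoint from $\overline G$ by~(a). Then both spaces in the pair are
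contractible by~(c), and the group vanishes.

Let $\mathcal A$ be the additive category of finite direct sums of the
sheaves $\QQ_{\overline G}$. There are no higher extensions between its
objects. By induction on the lengths of complexes and the five lemma, the
functor from the bounded homotopy category of $\mathcal A$ to the derived
category of sheaves is fully faithful. Hence its essential image
$\mathcal T$ is closed under shifts and cones.

We claim that $\mathcal T$ contains every sheaf that is constant of finite
rank on each cell. Such a sheaf has a finite filtration, by the dimension of
cells, whose quotients are sums of sheaves $\QQ_G$. These belong to
$\mathcal T$ by induction on $\dim G$, using~(a) and the exact sequence
$$
0\longrightarrow\QQ_G\longrightarrow\QQ_{\overline G}
\longrightarrow\QQ_{\overline G-G}\longrightarrow0.
$$

The complex $R\Phi_*\QQ$ has finitely many non-zero cohomology sheaves, and
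by~(d) they belong to $\mathcal T$. Truncation shows that $R\Phi_*\QQ$
belongs to $\mathcal T$. It is thus isomorphic to a finite complex whose
summands are sheaves $\QQ_{F_e}$, with each $F_e$ the closure of a cell. The
components of the differential are rational multiples $\delta_{e'e}$ of
restriction maps. A composite of restriction maps is a restriction map and
is non-zero, so the matrix $(\delta_{e'e})$ has square zero. It defines the
complex $V$. Condition~(i) of Definition~\ref{definition_model} is
property~(b).
\end{proof}

\section{Proof of Theorem~\ref{theorem_main}}
\label{section_proof}

We compare both sides with the space
$$
E=\{(\xi,y,x_1,\ldots,x_n)\in\Xi\times A\times X^n \: : \:
\pair{\xi}{x_1+\cdots+x_n}\leq\pair{\xi}{y}\}.
$$
The group $\Sym_n$ acts on $E$ by permuting the $x_i$, and on $Z$ by
permuting the $t_i$.

\begin{lemma}
\label{lemma_duality}
We have $H^i(Y)\cong H^{i+N}(E,\partial E)$ as $\Sym_n$-modules.
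\end{lemma}
\begin{proof}
The projection $\pi:E\to A\times X^n$ is proper. Let $E_0$ be the closed
subset of $E$ where $y=x_1+\cdots+x_n$. It is a union of fibers of $\pi$,
and it is equivariantly homeomorphic to $\Xi\times Y$.

Any other non-empty fiber of $\pi$ is the intersection of $\Xi$ with a
closed half-space whose boundary passes through the origin. This fiber meets
$\partial\Xi$ in a closed hemisphere. Both the fiber and the hemisphere are
contractible, so the pair has no cohomology. By~\eqref{equation_stalk}, the
map
$$
R\pi_*\QQ_{E-\partial E}\longrightarrow R\pi_*\QQ_{E_0-\partial E_0}
$$
is an isomorphism on all stalks. Hence restriction gives
$H^*(E,\partial E)\cong H^*(\Xi\times Y,\partial\Xi\times Y)$. The group
acts trivially on $\Xi$, and the K\"unneth formula completes the proof.
\end{proof}

Pull $\mathcal V$ back to $Z$ along each of the $n$ maps
$(\xi,y,t)\mapsto(\xi,t_i)$, and let $\mathcal W$ be the tensor product of
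these complexes. Since $\QQ_F\otimes\QQ_{F'}=\QQ_{F\cap F'}$ for closed
sets, we have
$$
\mathcal W=\bigoplus_\sigma\QQ_{Z_\sigma}v_\sigma .
$$
This is a quotient of the constant complex $V^{\otimes n}$ on $Z$, from
which it inherits its differential and its action.

\begin{lemma}
\label{lemma_Kunneth}
We have $H^*(E,\partial E)\cong H^*(Z,\partial Z;\mathcal W)$ as
$\Sym_n$-modules.
\end{lemma}
\begin{proof}
Define $\phi:E\to Z$ by $t_i=\pair{\xi}{x_i}$. This map is proper and
equivariant. Its fiber over $z=(\xi,y,t)$ is the product
$\prod_i\Phi^{-1}(\xi,t_i)$.

Let $\QQ\to\mathcal I$ be an injective resolution on $\Xi\times X$. Since
$\Phi_*\mathcal I$ is a complex of injective sheaves, the isomorphism in
Definition~\ref{definition_model}(iii) is represented by a chain map
$\mathcal V\to\Phi_*\mathcal I$. Consider the adjoint map
$\Phi^{-1}\mathcal V\to\mathcal I$. By~\eqref{equation_stalk}, it induces
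isomorphisms
\begin{equation}
\label{equation_one_point}
H^*(\mathcal V_{(\xi,t)})\longrightarrow H^*(\Phi^{-1}(\xi,t)).
\end{equation}

Pull back along the $n$ maps $(\xi,y,x)\mapsto(\xi,x_i)$ and take the tensor
product. Writing $\mathcal I_n$ for the product of the pullbacks of
$\mathcal I$, we obtain equivariant chain maps
$$
\phi^{-1}\mathcal W\longrightarrow\mathcal I_n\longleftarrow\QQ_E .
$$
The second is a quasi-isomorphism, because pullback and tensor product over
$\QQ$ are exact. Over a point $z$, the first induces the tensor product of
the maps~\eqref{equation_one_point}, followed by the cross product. This is
an isomorphism by the K\"unneth formula. Lemma~\ref{lemma_fiber} now
applies, and the resulting isomorphism is equivariant since all the maps
involved are.
\end{proof}

We next pass from ordered set partitions to their types. By
Lemma~\ref{lemma_type},
$$
\mathcal U=\bigoplus_\sigma\QQ_{B_{\type(\sigma)}}v_\sigma
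=\bigoplus_{\vec c}\QQ_{B_{\vec c}}\otimes M^{\vec c}
$$
is a quotient complex of the constant complex $V^{\otimes n}$ on $R$.

\begin{lemma}
\label{lemma_push}
We have $H^*(Z,\partial Z;\mathcal W)\cong H^*(R,\partial R;\mathcal U)$ as
$\Sym_n$-modules.
\end{lemma}
\begin{proof}
Restriction gives an equivariant chain map
$\rho^{-1}\mathcal U\to\mathcal W$. Let $p\in R$. By Lemma~\ref{lemma_type},
the set $Z_\sigma\cap\rho^{-1}(p)$ is non-empty and convex if
$p\in B_{\type(\sigma)}$, and it is empty otherwise. Thus the hypothesis of
Lemma~\ref{lemma_fiber} holds for each summand. Filtering the two finite
complexes by degree shows that it holds for the chain map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
By the three lemmas, $H^i(Y)\cong H^{i+N}(R,\partial R;\mathcal U)$. The
homotopy of Lemma~\ref{lemma_core} retracts each pair
$(B_{\vec c},B_{\vec c}\cap\partial R)$ onto
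$(\Delta_{\vec c},\Delta_{\vec c}\cap\partial\Delta)$. Filtering
$\mathcal U$ by degree, we conclude that the restriction
$H^*(R,\partial R;\mathcal U)\to H^*(\Delta,\partial\Delta;\mathcal U)$ is
an isomorphism.

Cover $\Delta$ by the open stars of its vertices. A non-empty intersection
of these sets is the open star of a face $\tau$. It meets a subcomplex $L$
in a contractible set if $\tau\in L$, and is disjoint from $L$ otherwise.
Hence the cover is acyclic for $\QQ_L$, and the \v{C}ech complex of $\QQ_L$
is the simplicial cochain complex of $L$. Apply this to
$L=\Delta_{\vec c}$ and $L=\Delta_{\vec c}\cap\partial\Delta$. It follows
that $H^*(\Delta,\partial\Delta;\mathcal U)$ is computed by the total
relative \v{C}ech complex of $\mathcal U$, which is $D$. These
identifications are natural in $\mathcal U$, so they respect the action.
\end{proof}

\section{The algorithm}

Let $m_{i,\lambda}(Y)$ denote the multiplicity of $S^\lambda$ in $H^i(Y)$.
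Although $D$ has exponential dimension, its quotients $D[\vec c\,]$ are
small, and they determine these multiplicities.

\begin{theorem}
\label{theorem_algorithm}
For every compact semi-algebraic set $X\subseteq\RR^N$ defined over $\QQ$,
there is an algorithm with the following specification. The input is an
integer $n$ and a quantifier-free formula describing a set
$A\subseteq\RR^N$. The output is the list of all non-zero multiplicities
$m_{i,\lambda}(Y_n(X,A))$, and all the Betti numbers of $Y_n(X,A)$. The
running time is polynomial in $n$, the length of the formula and the degrees
of its polynomials.
\end{theorem}
\begin{proof}
We may assume that $X$ is non-empty. A convex model defined over $\QQ$ is a
finite amount of data that depends only on $X$. We make it part of the
algorithm, so $N$ and $r$ are constants.

There are at most $(n+1)^r$ compositions. For each of them,
condition~\eqref{equation_B} is an existential formula in $2N+r$ variables,
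of bounded degree and of length $O(\log n)$. Eliminate the quantifiers and
triangulate, using Theorem~\ref{theorem_triangulation}. Each simplex has a
bounded number of faces, so we obtain $\Delta$, $\partial\Delta$ and all the
$\Delta_{\vec c}$ in polynomial time.

By Theorem~\ref{theorem_main}, equation~\eqref{equation_D} and
Lemma~\ref{lemma_hook}, we have $m_{i,\lambda}(Y)=0$ unless
$\lambda\in\mathcal H$. Let $\mu\in\mathcal H$ and $\vec c=\vec c(\mu)$. The
complex $D[\vec c\,]$ has as a basis the elements $\tau^*\otimes v_\sigma$,
where $v_\sigma$ runs over the basis of Lemma~\ref{lemma_small} and
$\tau\in\Delta_{\type(\sigma)}-\partial\Delta$. Its differential is obtained
from the coboundary of $\Delta$ and the matrix of Lemma~\ref{lemma_small} by
deleting the terms that are not basis elements. Thus $D[\vec c\,]$ can be
written down in polynomial time, and Gaussian elimination gives the
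dimensions of its cohomology groups.

Since the functor $U\mapsto U[\vec c\,]$ is exact,
Theorem~\ref{theorem_main} yields
$$
\dim H^{i+N}\bigl(D[\vec c(\mu)]\bigr)
=\sum_{\lambda\in\mathcal H}K_{\lambda,\vec c(\mu)}\cdot m_{i,\lambda}(Y)
\qquad\text{for all }\mu\in\mathcal H .
$$
By Lemma~\ref{lemma_hook}, this is a unitriangular system of at most
$(n+1)^r$ equations whose coefficients we can compute. Solve it for each
$0\leq i\leq nN$. Finally, the $i$th Betti number is
$\sum_\lambda m_{i,\lambda}(Y)\cdot\dim S^\lambda$, and the dimensions are
given by the hook length formula.
\end{proof}

\section{Multisymmetric sets and complex varieties}

We now return to the problem of the introduction. Polynomials in the input
are written as sums of monomials with integer coefficients.

\begin{theorem}
\label{theorem_multisymmetric}
Fix $m$ and $d$. There is an algorithm that takes as input a quantifier-free
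formula in $\Sym_n$-invariant polynomials of degree at most $d$ on
$(\RR^m)^n$, and computes all non-zero multiplicities $m_{i,\lambda}(Y)$ and
all Betti numbers of the set $Y$ defined by the formula. Its running time is
polynomial in $n$ and the length of the formula.
\end{theorem}
\begin{proof}
We may assume $d\geq2$. Index the coordinates of $\RR^N$ by the exponent
vectors $\alpha\in\mathbb N^m$ with $1\leq|\alpha|\leq d$, and let
$p_\alpha(x)=\sum_ix_i^\alpha$. An invariant polynomial of degree at most
$d$ is a constant plus a rational linear combination of the sums on the left
of the identity
$$
\sum_{i_1,\ldots,i_k\text{ distinct}}
x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}
=\sum_{\pi\in\Pi_k}\mu(\hat0,\pi)\prod_{C\in\pi}p_{\alpha(C)}(x),
\qquad \alpha(C)=\sum_{j\in C}\alpha_j,
$$
where $|\alpha_1|+\cdots+|\alpha_k|\leq d$. The identity is M\"obius
inversion in the partition lattice $\Pi_k$, with M\"obius function $\mu$.
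Hence in polynomial time we find a formula of degree at most $d$ for a set
$A_0\subseteq\RR^N$ such that
$Y=\{x:(p_\alpha(x))_\alpha\in A_0\}$.

The map $u\mapsto u/(1-\|u\|^2)$ is an equivariant homeomorphism from the
open unit ball of $\RR^{mn}$ onto $\RR^{mn}$. Let $\epsilon_1,\ldots,
\epsilon_m$ be the unit exponent vectors and put
$q(y)=1-\sum_jy_{2\epsilon_j}$, so that $q((p_\alpha(u))_\alpha)=1-\|u\|^2$.
Define
$$
X=\{(w^\alpha)_\alpha \: : \: w\in[-1,1]^m\},
\qquad
A=\{y \: : \: q(y)>0,\ (y_\alpha/q(y)^{|\alpha|})_\alpha\in A_0\}.
$$
The map $w\mapsto(w^\alpha)_\alpha$ is a homeomorphism from the cube onto
$X$. Therefore $Y$ is equivariantly homeomorphic to $Y_n(X,A)$. The set $X$
depends only on $m$ and $d$, and clearing denominators gives a formula for
$A$ of bounded degree. Now apply Theorem~\ref{theorem_algorithm}.
\end{proof}

\begin{corollary}
Fix $m$ and $d$. Let $Y\subseteq(\CC^m)^n$ be a variety, or a constructible
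set, defined by $\Sym_n$-invariant polynomials of degree at most $d$ with
coefficients in $\mathbb Z[\sqrt{-1}]$. Then all Betti numbers of $Y$ and
all multiplicities $m_{i,\lambda}(Y)$ can be computed in polynomial time.
\end{corollary}
\begin{proof}
The real and imaginary parts of the polynomials are invariant polynomials of
degree at most $d$ on $(\RR^{2m})^n$.
\end{proof}

In both results the multiplicities $m_{i,(n)}(Y)$ of the trivial module are
the Betti numbers of the orbit space $Y/\Sym_n$, so these are computed as
well.

\begin{example}[Designs and frames]
Fix $m$ and $t$. An $n$-tuple of points on the unit sphere in $\RR^m$ is a
spherical $t$-design if each monomial of degree at most $t$ has the same
average over the tuple as over the sphere. The latter averages are rational.
Thus the Betti numbers of the space of $t$-designs with $n$ points can be
computed in time polynomial in $n$. The same holds for the space of unit
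norm tight frames, given by $\|x_i\|=1$ and
$\sum_ix_ix_i^T=(n/m)\cdot I$.
\end{example}

\begin{example}[Products of symmetric groups]
Fix compact semi-algebraic sets $X_1,\ldots,X_k\subseteq\RR^N$ defined over
$\QQ$. Let $Y'$ be the set of tuples in
$X_1^{n_1}\times\cdots\times X_k^{n_k}$ whose sum lies in $A$. Take
$X=\bigcup_jX_j\times\{\epsilon_j\}\subseteq\RR^{N+k}$, where the
$\epsilon_j$ are the unit vectors, and let $n=n_1+\cdots+n_k$. Then
$Y_n(X,A\times\{(n_1,\ldots,n_k)\})$ is a disjoint union of
$\binom{n}{n_1,\ldots,n_k}$ copies of $Y'$. Hence the Betti numbers of $Y'$
can also be computed in polynomial time.
\end{example}

\section{The stability conjecture}
\label{section_stability}

One may hope for a formula in $n$ rather than an algorithm. Let $I$ be a
finitely generated ideal in the ring of real symmetric functions
$\RR[p_1,p_2,\ldots]$, and let $V_n(I)\subseteq\RR^n$ be its zero set. Basu
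and Riener~\cite{BR_isotypic} asked whether, for fixed $i$ and $\lambda$,
the multiplicity of $S^{(n-|\lambda|,\lambda)}$ in $H^i(V_n(I))$ is
eventually a polynomial in $n$. Basu and Perrucci state this
as~\cite[Conjecture~1]{Basu_Perrucci}, and verify it for $i=0$ when $I$ is
generated by one linear combination of elementary symmetric functions. The
conjecture fails already for $i=0$ and the trivial module.

\begin{proposition}
For every $q\in\mathbb Z[z_1,\ldots,z_k]$ there is an ideal $I$ with two
generators such that, for all $n$,
$$
m_{0,(n)}(V_n(I))
=\bigl|\{z\in\mathbb N^k \: : \: q(z)=0,\ z_1+\cdots+z_k\leq n\}\bigr| .
$$
\end{proposition}
\begin{proof}
For $1\leq j\leq k$ let $L_j$ be the polynomial of degree $k$ that is $1$ at
$j$ and $0$ at the other elements of $\{0,1,\ldots,k\}$. Since $L_j(0)=0$,
the sum $\ell_j=\sum_iL_j(x_i)$ is a symmetric function. So is
$f=\sum_i\prod_{j=0}^k(x_i-j)^2$. Let $I=(f,q(\ell_1,\ldots,\ell_k))$.

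The real zeros of $f$ form the set $\{0,\ldots,k\}^n$, on which $\ell_j$
counts the coordinates equal to $j$. Thus $V_n(I)$ is finite, and its orbits
correspond to the vectors $z$ in the statement. The multiplicity of the
trivial module in a permutation module is the number of orbits.
\end{proof}

For $q=z_1-z_2$ the multiplicity is $\lfloor n/2\rfloor+1$, which is not
eventually a polynomial. For $q=z_1-z_2^2$ it is asymptotic to $\sqrt n$, so
the conjecture remains false if quasi-polynomials are allowed.

\section{Concluding remarks}

The exponent in our running time depends on the size $r$ of a convex model.
We have only shown that a model exists for each $m$ and $d$, and we have not
estimated $r$. How small can $r$ be for the set $X$ in the proof of
Theorem~\ref{theorem_multisymmetric}?

We used rational coefficients in order to recover a module from its
quotients $U[\vec c\,]$. For $m\geq2$, can the torsion in the integral
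cohomology also be computed in polynomial time?

The bounds in~\cite{BR_isotypic} also cover symmetric complex projective
varieties. Such a variety is the quotient by the circle of a set to which
Theorem~\ref{theorem_multisymmetric} applies. Is there a version of
Theorem~\ref{theorem_main} that takes this circle action into account?

\end{document}
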